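\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[textheight=640pt]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ann}{Ann}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
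\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title[Classification of Isolated Singularities]
{Classification of Isolated Singularities of Bounded Embedding Dimension
with Polynomially Many Field Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold's determinator and its successors recognize singularities in special
classes. For two arbitrary isolated singularities, the standard test for
isomorphism is an ansatz for the coordinate change, whose cost has only an
exponential bound, even in a fixed number of variables. We show that the problem
has polynomial arithmetic complexity. For fixed $n$, we compute a complete
analytic invariant of any isolated singularity in $\C^n$ given by equations of
degree at most $d$, with a number of field operations polynomial in $d$. The
singularity need not be reduced or a complete intersection. For rational input,
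isomorphism can hence be decided in randomized polynomial time. For isolated
critical points of functions in any number of variables, we compute canonical
representatives of the stable equivalence class, at a cost which is
quasi-polynomial in the Milnor number and polynomial for bounded corank. Both
results rest on a normal form theorem for linear subspaces of a jet algebra.
\end{abstract}

\maketitle

\section{Introduction}

Arnold's classification of critical points \cite{A74,AGV} comes with a
determinator, which finds the place of a given germ in his lists. It solves, in
part and for small modality, the \emph{equivalence problem} of singularity
theory: given two isolated singularities by equations, decide whether they are
analytically isomorphic, preferably by computing invariants which separate the
isomorphism classes. B\"ohm, Marais and Pfister have given algorithms which also
find the values of the moduli, for germs of corank and modality at most two
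\cite{BMP16}, and for germs of corank two which are equivalent to a germ with
non-degenerate Newton boundary \cite{BMP24}. For plane curves, effective
solutions are due to Hefez and Hernandes \cite{HH} in the irreducible case, and
to Hernandes and Rodrigues Hernandes \cite{HR} in general.

Outside such classes, one uses finite determinacy and treats the coefficients of
the coordinate change as unknowns. Versions of this method are described by
Martin and S\"u\ss\ \cite[Appendix~B]{MS} for Artinian algebras and by Greuel
and Pham \cite{GP} for orbits in jet spaces. If the equations have degree $d$,
then the number of unknowns is a power of $d$, and elimination theory gives a
bound which is exponential in this number. We are not aware of a published
subexponential bound, even for surfaces in $\C^3$.

In this paper we solve the equivalence problem at polynomial cost in every fixed
embedding dimension. The input has coefficients in a subfield $K\subset\C$. The
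\emph{cost} of an algorithm counts arithmetic operations and zero tests in $K$,
together with the bit operations used for bookkeeping. An \emph{isolated
singularity} is a germ of a complex space which is smooth outside the origin. In
particular, Artinian local algebras are included.

\begin{theorem}\label{thm:main}
For every $n$ there are a constant $\kappa$ and a deterministic algorithm with
the following property. Given $d\geq2$ and $s$ polynomials of degree at most $d$
in $K[x_1,\dots,x_n]$ which define an isolated singularity $(X,0)$, it computes
at cost $O(s\,d^{\kappa})$ a finite list $\inv_d(X)$ of elements of $K$, such
that
\[
(X,0)\cong(Y,0)\quad\Longleftrightarrow\quad\inv_d(X)=\inv_d(Y).
\]
For $K=\Q$ and fixed $n$, analytic isomorphism of isolated singularities can be
decided by a randomized Turing machine, with bounded error, in time polynomial
in $d$ and the bit size of the input.
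\end{theorem}

For functions, the number of variables need not be bounded.

\begin{theorem}\label{thm:functions}
Let $f\in K[z_1,\dots,z_\nu]$ be given by a division-free straight-line program
of length $s$. Suppose that $f(0)=0$ and that $0$ is an isolated critical point
of corank $n$ and Milnor number $\mu$. There is a non-empty set $\NF(f)$ of at
most $(\mu+2)^{9n^5}$ polynomials in $n$ variables, all stably equivalent to
$f$, which depends only on the stable equivalence class of $f$. This set, and a
list of elements of $K$ which is a complete invariant of the class, can be
computed deterministically at cost
\[
(s+\nu)^{O(1)}\,\mu^{O(n^9)}\ \leq\ (s+\nu)^{O(1)}\exp\bigl(O(\log^{10}\mu)\bigr).
\]
\end{theorem}

Both theorems are deduced from a normal form theorem for linear subspaces of
$\C[[x]]/\m^{N+1}$ under coordinate changes. We normalize the coefficients of a
subspace one level at a time. On each level, the coordinate changes with trivial
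linear part which preserve the lower levels act by translations, so they are
handled by linear algebra. The difficulty lies in the linear part. It has only
$n^2$ entries, but if these are carried along as parameters, then the degrees of
the resulting expressions may be multiplied on each of the $N$ levels. We avoid
this by two observations. First, by the conjugacy of Levi subgroups, the orbit
map of the residual linear group has polynomially bounded degree on every level.
Its equations can therefore be found afresh from a Lie algebra. Second, the
dimension of this group can drop on at most $n^2$ levels, and only there does a
non-linear problem have to be solved.

Several ingredients are classical. Removing terms degree by degree and keeping a
monomial complement goes back to Arnold's regular bases \cite{A74}, and
underlies the complete transversals of Bruce, Kirk and du Plessis \cite{BKP}.
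Canonical forms along a chain of stabilizers are used for finite objects by
Babai and Luks \cite{BL}, O'Brien \cite{OB} and Eick \cite{Eick}. Linear
cross-sections which meet orbits in finitely many points are used by Hubert and
Kogan \cite{HK}. For polynomial time orbit algorithms in the case of tori, see
\cite{BDMWW}. Finite determinacy of general isolated singularities has been
studied in \cite{HiRo,Elkik,CS,MvS}, and we obtain the bound we need by keeping
track of degrees in Elkik's argument.

The exponents in our bounds are large, and the algorithms have not been
implemented. We do not bound the bit length of the invariants. For this reason
the last statement of Theorem~\ref{thm:main} uses randomness, and we do not
prove a deterministic polynomial bound in the bit model.

The paper is organized in the following way. Section~\ref{sec:prelim} fixes the
notation and collects facts on degrees and on computation. In
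Section~\ref{sec:nf} we construct the normal forms (Theorem~\ref{thm:nf}). The
degree bound on which the construction depends is proved in
Section~\ref{sec:degree}. In Section~\ref{sec:alg} we compute the normal forms
(Algorithm~\ref{alg:nf}). Section~\ref{sec:det} contains the determinacy bound,
and in Section~\ref{sec:final} we prove Theorems~\ref{thm:main}
and~\ref{thm:functions}.

\section{Definitions and Preliminary Results}\label{sec:prelim}

We begin with the group of coordinate changes. We then turn to degrees of affine
varieties and to two computational tools.

\begin{notation}
Let $n\geq1$, let $P=\C[[x_1,\dots,x_n]]$, and let $\m$ be its maximal ideal.
For $N\geq2$, the \textbf{jet algebra} is $J=P/\m^{N+1}$. Its maximal ideal is
again denoted by $\m$, and $\m^0=J$. We write $q=\dim J$, so that
$\max(n,N)<q\leq(N+1)^n$.

Let $G$ be the group of $\C$-algebra automorphisms of $J$, and let
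$L\cong\mathrm{GL}_n(\C)$ be the subgroup of linear substitutions. Let
$\pi\colon G\to L$ be the linear part, and let $U=\ker\pi$. Then $G=U\rtimes L$
is connected with unipotent radical $U$. The derivations $x^\alpha\partial_i$
with $1\leq|\alpha|\leq N$ form a basis of $\Lie G$.
\end{notation}

In characteristic zero, a unipotent group is connected and is the image of its
Lie algebra under $\exp$. Moreover, the Lie algebra of the stabilizer of a
subspace $F\subset J$ is $\{\xi\in\Lie G\mid\xi F\subset F\}$.

\begin{theorem}[Mostow \cite{Mostow}]\label{thm:mostow}
A complex linear algebraic group is the semidirect product of its unipotent
radical and a reductive subgroup. Every reductive subgroup is conjugate into
this reductive factor by an element of the unipotent radical.
\end{theorem}

The \textbf{degree} of a closed subset of $\C^r$ is the sum of the degrees of
its irreducible components. For a set $S$ of coordinates, $z\mapsto z_S$ denotes
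the projection to $\C^S$.

\begin{theorem}[\cite{Heintz,HS}]\label{thm:bezout}
Let $X,Y\subset\C^r$ be closed. Then $\deg(X\cap Y)\leq\deg X\cdot\deg Y$, and
the closure of a linear image of $X$ has degree at most $\deg X$. The zero set
of any family of polynomials of degree at most $d$ has degree at most $d^r$. If
$X$ is irreducible, then it is the zero set of polynomials of degree at most
$\deg X$.
\end{theorem}

\begin{lemma}\label{lem:deg}
Let $Y\subset\C^r$ be closed, of pure dimension $e$ and of degree at most
$\delta$.
\begin{enumerate}
\item Let $Y$ be irreducible, and let $p_0,\dots,p_t$ be polynomials of degree
at most $d$ with $p_0|_Y\neq0$. Then the closure of the image of
$Y\setminus\{p_0=0\}$ under $(p_1/p_0,\dots,p_t/p_0)$ has degree at most
$\delta d^e$.
\item Let $Y$ be irreducible and $e\geq1$. If a polynomial $F$ of degree at most
$\delta$ vanishes on $Y$ to order greater than $\delta^2$ at a smooth point,
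then $F|_Y=0$.
\item For every set $S$ of $e$ coordinates there is a non-zero polynomial $c$ on
$\C^S$, of degree at most $r\delta$, such that $Y\to\C^S$ is a finite morphism
over $\{c\neq0\}$. In particular, the fibres over this set are finite, and they
meet every component of $Y$ which dominates $\C^S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the closure have dimension $e'\leq e$ and degree $\delta'$. A general
affine subspace of codimension $e'$ meets the image in $\delta'$ points. Their
preimage is open in the intersection of $Y$ with $e'$ hypersurfaces of degree at
most $d$. So it has at most $\delta d^{e'}$ components, each of which is mapped
to one point.

(2) Suppose that $F|_Y$ has finite order $o$ at the smooth point $p$. Choose a
tangent line on which the initial form of $F|_Y$ is non-zero, and an affine
subspace through $p$ of codimension $e-1$ which meets the tangent space in this
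line. It cuts out a curve of degree at most $\delta$ which is smooth at $p$, and
on which $F$ has order $o$. By B\'ezout's theorem, $o\leq\delta^2$.

(3) For each coordinate $z_i$ outside $S$, the image of $Y$ in
$\C^{S\cup\{i\}}$ is not dense. By Theorem~\ref{thm:bezout} it is annihilated by
a non-zero polynomial of degree at most $\delta$. Let $c_i$ be the leading
coefficient of this polynomial with respect to $z_i$, and put $c=\prod c_i$.
Then all coordinates are integral over $\C[z_S,1/c]$ on $Y$.
\end{proof}

We often use that a non-zero polynomial of degree at most $\Delta$ does not
vanish on the whole grid $\{0,\dots,\Delta\}^r$.

\begin{defn}
A \textbf{branching computation} is a computation with complex numbers which, in
addition to the usual steps, may continue separately for each member of a finite
list, or for each root of a non-zero univariate polynomial that it has computed.
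A branch either stops without output or returns a vector. The \textbf{total
cost} is the number of steps in all branches together.
\end{defn}

The next lemma is the principle of dynamic evaluation \cite{D5}. No
factorization of polynomials is involved.

\begin{lemma}\label{lem:d5}
Suppose that a branching computation with input from $K$ has total cost $T$ and
that its outputs form the set $Z\subset\C^r$. Then the reduced lexicographic
Gr\"obner basis of the ideal of $Z$ has coefficients in $K$, and it can be
computed over $K$ at cost $(T+r)^{O(1)}$.
\end{lemma}

\begin{proof}
We maintain a list of finite reduced $K$-algebras $B$, given by multiplication
tables. Each carries a state of the program with register values in $B$. The
current branches correspond bijectively to the $K$-homomorphisms from these
algebras to $\C$, so the sum of the dimensions is at most $T$.

Arithmetic is done in $B$. A zero test for $b\in B$ replaces $B$ by its two
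factors $B/(b)$ and $B/\Ann(b)$. To branch over a list, we copy $B$. To branch
over the roots of $p\in B[z]$, we make $p$ monic, after zero tests, and replace
$B$ by $B[z]/(p)$ modulo its nilradical, which is the kernel of the trace form.
All this is linear algebra of polynomial size.

The outputs define a homomorphism $K[z_1,\dots,z_r]\to\prod B$. Since
$B\otimes_K\C$ is a product of copies of $\C$, its kernel generates the ideal of
$Z$. The reduced Gr\"obner basis of such a kernel is found at cost polynomial in
$r$ and $\sum\dim B$ by the method of \cite{FGLM}.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $\Phi\subset\C^M$ be given as the zero set of $F_1,\dots,F_s$, of degrees at
most $\delta$, where $\delta\geq3$. At total cost $(s\,\delta^{M^3})^{O(1)}$ one
can decide whether $\Phi$ is empty, compute its dimension and, if $\Phi$ is
finite, branch over its points.
\end{lemma}

\begin{proof}
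Let $\mathfrak a=(F_1,\dots,F_s)$, and suppose that
$\mathfrak a\cap\C[z_S]\neq0$. Then the $F_j$ generate the unit ideal over the
field $\C(z_S)$. By the effective Nullstellensatz \cite{Kollar}, there is an
identity $1=\sum G_jF_j$ whose summands have degree at most $2\delta^M$ in the
remaining variables. This is a system of at most $(2\delta^M+1)^M$ linear
equations, whose coefficients are polynomials in $z_S$ of degree at most
$\delta$. By Cramer's rule, $\mathfrak a\cap\C[z_S]$ contains a non-zero element
$\sum G_j'F_j$ in which the $G_j'$ are polynomials of degree $\delta^{O(M^2)}$.

Hence linear algebra of the stated size decides for every $S$ whether
$\mathfrak a\cap\C[z_S]\neq0$, and finds a non-zero element if there is one. The
case $S=\emptyset$ decides emptiness, and $\dim\Phi$ is the largest size of a
set $S$ with $\mathfrak a\cap\C[z_S]=0$. If $\Phi$ is finite, we obtain a
univariate equation of degree $\delta^{O(M^2)}$ for each coordinate. We branch
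over the roots of these equations and stop the branches outside $\Phi$.
\end{proof}

\section{Normal Forms for Subspaces of the Jet Algebra}\label{sec:nf}

In this section we single out finitely many members of each $G$-orbit of linear
subspaces $E\subset J$. We first sort the coordinates of a subspace into levels,
then treat the action of $U$, and finally that of $G$.

\begin{defn}
List the monomials of $J$ by increasing degree, and lexicographically within
each degree. The \textbf{leading monomial} of $f\neq0$ is the first monomial
occurring in $f$. Let $\lead(E)$ be the set of leading monomials of the non-zero
elements of $E$. Then $E$ has a unique \textbf{echelon basis}
\[
f_a^E=a+\sum_b c_{ab}\,b,\qquad a\in\lead(E),
\]
where $b$ runs through the monomials after $a$ which are not in $\lead(E)$. The
\textbf{level} of $c_{ab}$ is $\deg b-\deg a\in\{0,\dots,N\}$. The coefficients
of level $k$, ordered lexicographically by $(a,b)$, form a vector $c_k(E)$ in a
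coordinate space $V_k$ which depends only on $\lead(E)$.
\end{defn}

Let $r_E$ be the projection of $J$ along $E$ onto the span of the monomials
outside $\lead(E)$. Since $r_E(a)=a-f_a^E$ for $a\in\lead(E)$, it preserves all
powers of $\m$.

\begin{defn}
For $i,k\geq0$ put $E_{i,k}=(E\cap\m^i)+\m^{i+k}$. We write $E\equiv_kF$ if
$E_{i,k}=F_{i,k}$ for all $i$.
\end{defn}

These equivalence relations are $G$-invariant and become finer as $k$ grows. The
relation $\equiv_0$ always holds, and $\equiv_{N+1}$ is equality.

\begin{lemma}\label{lem:levels}
For $k\geq1$ we have $E\equiv_kF$ if and only if $\lead(E)=\lead(F)$ and
$c_j(E)=c_j(F)$ for all $j<k$.
\end{lemma}

\begin{proof}
The condition is sufficient, since $E\cap\m^i$ is spanned by the $f_a^E$ with
$\deg a\geq i$. Conversely, let $E\equiv_kF$. The spaces $E$ and $E_{i,k}$ have
the same leading monomials of degree $i$, so $\lead(E)=\lead(F)$. For a leading
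monomial $a$ of degree $i$, the difference $f_a^E-f_a^F$ lies in $F_{i,k}$ and
is fixed by $r_F$. Hence it lies in $r_F(F_{i,k})\subset\m^{i+k}$.
\end{proof}

Note that $uE\equiv_1E$ for all $u\in U$. Thus $U$ changes neither $\lead(E)$
nor $c_0(E)$.

\begin{notation}
Let $H_k(E)=\{g\in G\mid gE\equiv_kE\}$ be the common stabilizer of the
$E_{i,k}$, and let $H_k^0(E)$ be its identity component. We put
\[
U_k(E)=U\cap H_k(E),\qquad \Lambda_k(E)=\pi(H_k^0(E)),\qquad
\ell_k=\dim\Lambda_k(E).
\]
\end{notation}

These groups depend only on the $\equiv_k$-class of $E$, and they decrease as
$k$ grows. The numbers $n^2=\ell_0\geq\ell_1\geq\cdots$ depend only on the orbit
of $E$. As $U_k(E)$ is connected, it lies in $H_k^0(E)$. Therefore
\begin{equation}\label{eq:component}
H_k^0(E)=\{h\in H_k(E)\mid\pi(h)\in\Lambda_k(E)\}.
\end{equation}

\begin{lemma}\label{lem:translation}
There is a homomorphism of algebraic groups $\tau\colon U_k(E)\to V_k$ such that
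\[
c_k(uF)=c_k(F)+\tau(u)
\]
for all $u\in U_k(E)$ and all $F\equiv_kE$ with $\lead(F)=\lead(E)$.
\end{lemma}

\begin{proof}
For $k=0$ take $\tau=0$. Let $k\geq1$ and $\theta=u-\mathrm{id}$. The operator
$\theta$ maps $\m^j$ into $\m^{j+1}$ and preserves the spaces $F_{j,k}$. For
$a\in\lead(F)$ of degree $i$ we get
\[
\theta f_a^F\in F_{i,k}\cap\m^{i+1}=(F\cap\m^{i+1})+\m^{i+k}.
\]
Hence $y=r_F(\theta f_a^F)$ lies in $\m^{i+k}$, and
\[
\theta f_a^F-y\in F\cap\m^{i+1}\subset(uF)_{i+1,k}\subset uF+\m^{i+k+1}.
\]
It follows that $f_a^F+y=uf_a^F-(\theta f_a^F-y)$ lies in $uF+\m^{i+k+1}$.
Applying $r_{uF}$ gives
\[
f_a^{uF}\equiv f_a^F+y\mod\m^{i+k+1}.
\]
The class of $y$ modulo $\m^{i+k+1}$ does not depend on $F$. Indeed, by
Lemma~\ref{lem:levels} we have $\theta(f_a^F-f_a^E)\in\m^{i+k+1}$ and
$(r_F-r_E)(\m^{i+1})\subset\m^{i+k+1}$. So $\tau(u)=c_k(uF)-c_k(F)$ is
independent of $F$. This implies that $\tau$ is a homomorphism, and it is
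regular by Cramer's rule.
\end{proof}

The map $\xi\mapsto\tau(\exp\xi)$ on $\Lie U_k(E)$ is the differential of
$\tau$. So it is linear, and the image $T_k(E)$ of $\tau$ is a linear subspace
of $V_k$.

\begin{defn}
Let $W_k(E)\subset V_k$ be the subspace on which the pivot coordinates of the
row echelon form of $T_k(E)$ vanish, so that $V_k=T_k(E)\oplus W_k(E)$. We call
$E$ \textbf{reduced at level $k$} if $c_k(E)\in W_k(E)$.
\end{defn}

By Lemma~\ref{lem:translation}, the spaces $T_k(E)$ and $W_k(E)$ depend only on
$\lead(E)$ and on the $\equiv_k$-class of $E$.

\begin{lemma}\label{lem:red}
If $u\in U$ and both $E$ and $uE$ are reduced at all levels $<k$, then
$uE\equiv_kE$. Every orbit $UE$ contains exactly one subspace $\red(E)$ which is
reduced at all levels, and $\red(E)$ can be computed at cost $q^{O(1)}$.
\end{lemma}

\begin{proof}
Suppose that $uE\equiv_jE$ for some $j<k$. Then $u\in U_j(E)$, and
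$c_j(uE)-c_j(E)$ lies in $T_j(E)\cap W_j(E)=0$. So $uE\equiv_{j+1}E$. This
proves the first claim and the uniqueness.

For the existence, do the following for $j=1,\dots,N$. Compute $\Lie U_j(E)$ by
linear algebra, evaluate $\tau\circ\exp$ on a basis, find $\xi$ with
$c_j(E)+\tau(\exp\xi)\in W_j(E)$, and replace $E$ by $\exp(\xi)E$. The
exponential series are finite, and the lower levels are not changed.
\end{proof}

We now take the linear part into account. The set $\lead(E)$ is the
lexicographically first set of columns with a non-zero maximal minor in a basis
matrix of $E$.

\begin{defn}
A subspace $E$ is \textbf{in general position} if $\lead(E)$ is
lexicographically first among the sets $\lead(gE)$, $g\in G$.
\end{defn}

Let $E$ be in general position, and let $D(g)$ be the minor of the matrix with
rows $gf_a^E$ in the columns $\lead(E)$. Then $gE$ is in general position if and
only if $D(g)\neq0$. The square matrix in question is block triangular with
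respect to the degree, so $D(g)=D(\pi(g))$.

Fix $k\in\{0,\dots,N\}$ and put
\[
\Lambda^*=\{A\in\Lambda_k(E)\mid D(A)\neq0\}.
\]
For $k\geq1$, this is all of $\Lambda_k(E)$. For $A\in\Lambda^*$ choose
$h\in H_k^0(E)$ with $\pi(h)=A$, and let $\rho(A)$ be the component of $c_k(hE)$
in $W_k(E)$. By Lemma~\ref{lem:translation} this does not depend on $h$, and $h$
can be chosen with $c_k(hE)=\rho(A)$. We call such an $h$ a \textbf{reduced
lift} of $A$. Since $\Lambda_k(E)=H_k^0(E)/U_k(E)$, we obtain a morphism
\[
\rho\colon\Lambda^*\longrightarrow W_k(E),
\]
the \textbf{orbit map} of level $k$. Its image is
\[
O_k(E)=\{c_k(F)\mid F\in H_k^0(E)E\text{ is in general position and reduced at
level }k\}.
\]
In particular,
\begin{equation}\label{eq:invariance}
O_k(F)=O_k(E)\quad\text{for all $F\in H_k^0(E)E$ in general position.}
\end{equation}

\begin{lemma}\label{lem:fibres}
Every non-empty fibre of $\rho$ is a finite union of cosets
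$A\Lambda_{k+1}(E)$. Hence $O_k(E)$ is an irreducible constructible set of
dimension $\ell_k-\ell_{k+1}$.
\end{lemma}

\begin{proof}
Let $H'=H_k^0(E)\cap H_{k+1}(E)$. This group contains $H_{k+1}^0(E)$ with finite
index. Let $h_A,h_B$ be reduced lifts of $A,B\in\Lambda^*$. If
$\rho(A)=\rho(B)$, then $h_AE\equiv_{k+1}h_BE$ by Lemma~\ref{lem:levels}, so
$B\in A\pi(H')$. Conversely, $h_Ah'E\equiv_{k+1}h_AE$ for $h'\in H'$, so
$A\pi(h')$ lies in $\Lambda^*$ and has the same image as $A$. The fibre through
$A$ is therefore $A\pi(H')$.
\end{proof}

Put $M=n^2+1$. We regard $\Lambda^*$ as a closed subset of $\C^M$ by means of
$A\mapsto(A,1/(\det A\cdot D(A)))$. Then the graph
$\Gamma\subset\C^M\times W_k(E)$ of $\rho$ is closed, smooth and irreducible.
From now on,
\[
\delta=q^{9n^2},\qquad\Delta=3q^2\delta.
\]
The following bound is the key to all our estimates. It does not depend on $k$.

\begin{prop}\label{prop:degree}
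We have $\deg\Gamma\leq\delta$.
\end{prop}

We postpone its proof to Section~\ref{sec:degree}.

\begin{defn}
A \textbf{slice} is a pair $(S,v)$, where $S$ is a set of $\ell_k-\ell_{k+1}$
coordinates of $W_k(E)$ and $v\in\mathbb Z_{\geq0}^S$. Slices are ordered by the
largest entry of $v$, and then lexicographically by $(S,v)$. A slice is
\textbf{admissible} if $\{z\in O_k(E)\mid z_S=v\}$ is finite and non-empty. We
write
\[
\Phi(S,v)=\{A\in\Lambda^*\mid\rho(A)_S=v\}\subset\C^M.
\]
\end{defn}

\begin{lemma}\label{lem:slice}
A slice is admissible if and only if $\Phi(S,v)$ is non-empty of dimension
$\ell_{k+1}$. In this case $\Phi(S,v)$ has degree at most $\delta$, and its
components are cosets $A\Lambda_{k+1}(E)$. There is an admissible slice whose
entries are at most $\Delta$.
\end{lemma}

\begin{proof}
The set $\Phi(S,v)$ is a projection of a linear section of $\Gamma$. So the
first two claims follow from Lemma~\ref{lem:fibres} and
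Proposition~\ref{prop:degree}.

Choose $S$ such that the closure $\overline O$ of $O_k(E)$ dominates $\C^S$.
Since the coordinates of $\C^M$ generate the function field of $\Gamma$, there
is a set $S'$ of $\ell_{k+1}$ of them such that $\Gamma$ dominates
$\C^{S\cup S'}$. Both $\overline O$ and $\Gamma$ have degree at most $\delta$,
and their ambient spaces have dimensions at most $q^2$ and $2q^2$. Apply
Lemma~\ref{lem:deg}(3) to the two projections. The product of the two resulting
polynomials has degree at most $\Delta$, so it is non-zero at some
$(v,w)\in\{0,\dots,\Delta\}^{S\cup S'}$. The fibre of $\overline O$ over $v$ is
then finite, and that of $\Gamma$ over $(v,w)$ is non-empty. Thus $(S,v)$ is
admissible.
\end{proof}

\begin{defn}
A subspace $E$ is \textbf{normal at level $k$} if it is in general position, is
reduced at level $k$, and satisfies $c_k(E)_S=v$ for the first admissible slice
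$(S,v)$ of $O_k(E)$. The \textbf{normal forms} of a subspace $E$ are the members
of $GE$ which are normal at all levels $0,\dots,N$. Their set is denoted by
$\NF(E)$.
\end{defn}

So a normal form is, for us, a representative of one orbit, and not a family of
representatives. By definition, $\NF(E)$ depends only on the orbit $GE$. The
next proposition describes how to pass from one level to the next.

\begin{prop}\label{prop:step}
Let $E$ be in general position and normal at all levels $<k$. Let $(S,v)$ be the
first admissible slice of $O_k(E)$, and let $\mathcal A\subset\Phi(S,v)$ meet
every component of $\Phi(S,v)$.
\begin{enumerate}
\item For $A\in\mathcal A$, the subspace $E_A=\red(AE)$ is normal at all levels
$\leq k$.
\item Every $F\in H_k^0(E)E$ which is normal at level $k$ lies in
$H_{k+1}^0(E_A)E_A$ for some $A\in\mathcal A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $h$ be a reduced lift of $A$. Then $hE$ is reduced at all levels
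$\leq k$, and $E_A=uhE$ for some $u\in U$. By Lemma~\ref{lem:red},
$E_A\equiv_{k+1}hE$. Hence, by \eqref{eq:component}, $h_A=uh$ is again a reduced
lift of $A$. For $j\leq k$ it lies in $H_j^0(E)$, so $W_j(E_A)=W_j(E)$ and, by
\eqref{eq:invariance}, $O_j(E_A)=O_j(E)$. As $c_j(E_A)=c_j(E)$ for $j<k$ and
$c_k(E_A)=\rho(A)$, the claim follows.

(2) Write $F=hE$ with $h\in H_k^0(E)$. Since $F$ is normal at level $k$, we have
$c_k(F)=\rho(\pi(h))$ and, by \eqref{eq:invariance}, $\pi(h)\in\Phi(S,v)$. So
$\pi(h)\in A\Lambda_{k+1}(E)$ for some $A\in\mathcal A$. Then
$c_k(F)=\rho(A)=c_k(E_A)$, and hence $F\equiv_{k+1}E_A$. Thus $g=hh_A^{-1}$,
which maps $E_A$ to $F$, lies in $H_{k+1}(E_A)$. Moreover,
\[
\pi(g)\in A\Lambda_{k+1}(E)A^{-1}=\Lambda_{k+1}(E_A).
\]
By \eqref{eq:component}, $g\in H_{k+1}^0(E_A)$.
\end{proof}

\begin{theorem}\label{thm:nf}
Every subspace $E\subset J$ has at least one and at most $q^{9n^4}$ normal
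forms. Two subspaces lie in the same $G$-orbit if and only if they have the same
normal forms.
\end{theorem}

\begin{proof}
Let $\mathcal E_0$ consist of one member of $GE$ in general position. Form
$\mathcal E_{k+1}$ by replacing each member of $\mathcal E_k$ with the subspaces
provided by Proposition~\ref{prop:step}, for any choice of the sets
$\mathcal A$. By induction, $\mathcal E_k$ is non-empty, its members are normal
at the levels $<k$, and every $F\in\NF(E)$ lies in $H_k^0(E')E'$ for some
$E'\in\mathcal E_k$. For $k=0$ the last statement holds because $G$ is
connected. Since $H_{N+1}(E')$ fixes $E'$, we conclude that
\begin{equation}\label{eq:all}
\NF(E)=\mathcal E_{N+1}.
\end{equation}
By Lemma~\ref{lem:slice}, each $\mathcal A$ can be chosen with at most $\delta$
elements. If $\ell_k=\ell_{k+1}$, then $S=\emptyset$ and
$\Phi(S,v)=\Lambda_k(E')$, so we can take $\mathcal A=\{1\}$. There are at most
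$n^2$ other levels. Hence $1\leq|\NF(E)|\leq\delta^{n^2}$. The last claim
follows, as $\NF(E)$ is a non-empty subset of $GE$ which depends only on $GE$.
\end{proof}

\begin{example}
Let $n=2$ and $N=4$, and let $E$ be spanned by a square-free binary quartic. In
general position, its echelon basis is
$x^4+z_1x^3y+z_2x^2y^2+z_3xy^3+z_4y^4$. Only level $0$ occurs, with $\ell_0=4$
and $\ell_1=1$. The orbit is determined by the ratio $I_2^3:I_3^2$ of the
classical invariants. No slice with $v=0$ is admissible. The next slice consists
of the quartics $x^4+xy^3+cy^4$, for which $I_2=12c$ and $I_3=-27$. So if
$I_3\neq0$, the normal forms are these quartics with a prescribed value of
$c^3$. If $I_3=0$, this slice misses the orbit, and the following one gives the
single normal form $x^4+x^2y^2+y^4/36$.
\end{example}

\section{The Degree of the Orbit Map}\label{sec:degree}

We now prove Proposition~\ref{prop:degree}. The formula for $\rho$ which results
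from Lemma~\ref{lem:red} is a composition of up to $N$ non-linear maps, and we
do not use it. We parametrize $\Gamma$ by means of a Levi decomposition instead.
This parametrization will not have to be computed.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Write $H_k^0(E)=Q\cdot R$, where $Q$ is the unipotent radical and $R$ is
connected and reductive. By Theorem~\ref{thm:mostow}, applied to $G$, there is a
$u\in U$ with $R\subset uLu^{-1}$. Let $Z$ be the identity component of
$L\cap H_k(u^{-1}E)$. Then
\[
R\subset uZu^{-1}\subset H_k^0(E),\qquad\text{so that}\qquad
\Lambda_k(E)=\pi(Q)\cdot Z.
\]
An arbitrary $n\times n$ matrix acts on $J$ by substitution. The condition that
it maps each space $(u^{-1}E)_{i,k}$ into itself is given by equations of degree
at most $N$ in its entries. The closure $\overline Z\subset\C^{n^2}$ is a
component of the zero set of these equations, because $L$ is open in $\C^{n^2}$.
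By Theorem~\ref{thm:bezout}, $\deg\overline Z\leq q^{n^2}$.

Choose $\eta_1,\dots,\eta_r\in\Lie Q$ whose images form a basis of $\Lie\pi(Q)$.
Then $r\leq n^2$, and $Y=\C^r\times\overline Z$ is irreducible, of dimension at
most $2n^2$ and of degree at most $q^{n^2}$. For $(t,A)\in Y$ put
\[
\psi(t,A)=\exp(t_1\eta_1+\dots+t_r\eta_r)\,uAu^{-1}.
\]
Then $\psi$ maps $\C^r\times Z$ into $H_k^0(E)$. As $\pi(Q)$ is unipotent,
$\pi\circ\psi$ maps $\C^r\times Z$ onto $\Lambda_k(E)$. The operator
$\sum t_j\eta_j$ is nilpotent on $J$. So the entries of the $q\times q$ matrix
$\psi$ are polynomials in $(t,A)$ of degree at most $q-1+N<2q$.

Consider the coordinates of the point of $\Gamma$ over $\pi(\psi)$. They are the
entries of $\pi(\psi)$, the inverse of
\[
p_0=\det\pi(\psi)\cdot D(\psi),
\]
and fixed linear combinations of the entries of $c_k(\psi E)$. By Cramer's rule,
the latter entries are, up to sign, maximal minors of the matrix with rows
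$\psi f_a^E$, divided by $D(\psi)$. All determinants involved have degree at
most $2q^2$. Hence all coordinates are fractions with the common denominator
$p_0$, with numerators and denominator of degree at most $4q^2+2q\leq q^4$.
These fractions map $Y\setminus\{p_0=0\}$ onto $\Gamma$. By
Lemma~\ref{lem:deg}(1),
\[
\deg\Gamma\leq q^{n^2}(q^4)^{2n^2}=\delta.\qedhere
\]
\end{proof}

\section{A Classification Algorithm for Subspaces of the Jet Algebra}
\label{sec:alg}

To make Proposition~\ref{prop:step} effective, we need equations for the sets
$\Phi(S,v)$. The ambient space of $\Gamma$ is too large for elimination. We
therefore use the graph $\Gamma_S\subset\C^M\times\C^S$ of
$A\mapsto\rho(A)_S$, which involves at most $2n^2+1$ variables. It is closed,
smooth and irreducible. As it is a projection of $\Gamma$, its degree is at most
$\delta$.

\begin{lemma}\label{lem:equations}
Let $E$ be in general position, let $\ell_k\geq1$ and $|S|\leq n^2$. Then
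polynomials of degree at most $\delta$ with zero set $\Gamma_S$ can be computed
from a basis of $E$ at cost $\delta^{O(n^2)}$.
\end{lemma}

\begin{proof}
By linear algebra, compute $\Lie H_k(E)$ and elements
$\xi_1,\dots,\xi_{\ell_k}$ of it whose linear parts form a basis of
$\Lie\Lambda_k(E)$. Put $h(t)=\exp(\sum t_j\xi_j)$. The $t_j$ are local
coordinates on $\Lambda_k(E)$ at the identity, hence on $\Gamma_S$ at the
corresponding point.

We expand the coordinate functions of $\Gamma_S$ in $\C[t]/(t)^{\delta^2+1}$.
For this we sum the exponential series, bring the rows $h(t)f_a^E$ into echelon
form, and project to $W_k(E)$. The only divisions are by series with constant
term $1$. By Lemma~\ref{lem:deg}(2), a polynomial of degree at most $\delta$
vanishes on $\Gamma_S$ if and only if it vanishes on these truncated series.
This is a linear system of size $\delta^{O(n^2)}$ for its coefficients. By
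Theorem~\ref{thm:bezout}, a basis of the solution space has zero set $\Gamma_S$.
\end{proof}

Substituting $z_S=v$ gives equations for $\Phi(S,v)$. We arrive at
Algorithm~\ref{alg:nf}.

\begin{algorithm}[ht]
\caption{Normal forms of a subspace}\label{alg:nf}
\begin{algorithmic}[1]
\Require A basis of a subspace $E\subset J$.
\Ensure On each branch a normal form of $E$. Every normal form occurs.
\State Among the invertible matrices $A$ with entries in $\{0,\dots,q^2\}$,
choose one for which $\lead(AE)$ is lexicographically first.\label{l:gin}
\State $E:=\red(AE)$
\For{$k=0,\dots,N$}
\If{$\ell_k>\ell_{k+1}$}
\State Find the first slice with $\Phi:=\Phi(S,v)$ non-empty of dimension
$\ell_{k+1}$.\label{l:slice}
\State Branch over all sets $S'$ of $\ell_{k+1}$ coordinates of $\C^M$ and all
$w\in\{0,\dots,\Delta\}^{S'}$.\label{l:grid}
\State $\Phi':=\{A\in\Phi\mid A_{S'}=w\}$
\State Stop this branch if $\Phi'$ is empty or infinite.
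\State Branch over all $A\in\Phi'$.\label{l:points}
\State $E:=\red(AE)$
\EndIf
\EndFor
\State \Return $(c_0(E),\dots,c_N(E))$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:nf} is correct and has total cost $q^{O(n^8)}$. If $E$ is
defined over $K$, then a list $\inv(E)$ of elements of $K$ can be computed over
$K$ at cost $q^{O(n^8)}$, such that
\[
GE=GF\quad\Longleftrightarrow\quad\inv(E)=\inv(F).
\]
The implied constants are absolute.
\end{theorem}

\begin{proof}
We have $\lead(gE)=\lead(\pi(g)E)$. So the matrices $A$ which put $E$ in general
position are those at which the product of $\det A$ and a certain maximal minor
is non-zero. This product is a non-zero polynomial of degree at most
$n+Nq\leq q^2$. Hence line~\ref{l:gin} finds such a matrix.

By Lemma~\ref{lem:slice}, line~\ref{l:slice} finds the first admissible slice.
The set $\Phi$ has pure dimension $\ell_{k+1}$ and degree at most $\delta$.
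Given a component of $\Phi$, choose $S'$ such that the component dominates
$\C^{S'}$. By Lemma~\ref{lem:deg}(3) and $M\delta\leq\Delta$, there is a $w$ in
the grid for which $\Phi'$ is finite and meets this component. So the matrices
reached in line~\ref{l:points} form a set $\mathcal A$ as in
Proposition~\ref{prop:step}. On a level with $\ell_k=\ell_{k+1}$, doing nothing
amounts to the choice $\mathcal A=\{1\}$, because $E=\red(E)$ holds throughout
the loop. Correctness now follows from \eqref{eq:all}.

Lines~\ref{l:slice} and~\ref{l:grid} each involve at most
$(q^2(\Delta+1))^{M}=q^{O(n^4)}$ cases. By Lemmas~\ref{lem:equations}
and~\ref{lem:solve}, each case is treated at total cost
$\delta^{O(M^3)}=q^{O(n^8)}$. A finite set $\Phi'$ has at most $\delta$ points.
Thus one level multiplies the number of surviving branches by at most
$q^{O(n^4)}$. This happens on at most $n^2$ levels, so at most $q^{O(n^6)}$
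branches enter any level. The total cost is $q^{O(n^8)}$.

All normal forms of $E$ have the same leading monomials. Let $\inv(E)$ encode
this set of monomials, together with the reduced Gr\"obner basis of the ideal of
the set of output vectors. Then $\inv(E)$ and $\NF(E)$ determine each other. The
remaining claims follow from Theorem~\ref{thm:nf} and Lemma~\ref{lem:d5}.
\end{proof}

\section{A Determinacy Bound for Isolated Singularities}\label{sec:det}

In this section $n$ is fixed. We show that jets of polynomial order suffice to
distinguish isolated singularities. The proof is Elkik's method of lifting
approximate solutions \cite{Elkik}, combined with the following degree bounds.

\begin{theorem}[{\cite{Hermann}, \cite[Section~3]{Asch}, \cite{Dube}}]
\label{thm:hermann}
Consider a polynomial ring over a field in a fixed number of variables.
\begin{enumerate}
\item Let a system of $r$ linear equations over this ring have coefficients and
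right hand sides of degree at most $d$. Then the solution module of the
homogeneous system is generated in degrees bounded by a polynomial in $r$ and
$d$. If the system is solvable, it has a solution of such a degree.
\item An ideal generated in degree at most $d$ has, for every monomial order, a
Gr\"obner basis whose degrees are bounded by a polynomial in $d$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:torsion}
Let $\mathfrak a\subset\C[x]$ be generated in degree at most $d$, and let $t$ be
one of the variables. There is a $k$, bounded by a polynomial in $d$, such that
$t^k$ annihilates all $t$-power torsion of $P/\mathfrak aP$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:hermann}(2), the ideal
$\mathfrak a:t^\infty=(\mathfrak a,1-zt)\cap\C[x]$ has generators $g$ of
polynomially bounded degree. By Theorem~\ref{thm:hermann}(1), each $g$ is a
combination of $1-zt$ and the generators of $\mathfrak a$, with coefficients of
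degree at most some polynomially bounded $k$. Substituting $z=1/t$ gives
$t^kg\in\mathfrak a$. So $\mathfrak a:t^\infty=\mathfrak a:t^k$, and by flatness
the same holds for $\mathfrak aP$.
\end{proof}

Let $I=(f_1,\dots,f_s)\subset\C[x]$ define an isolated singularity at the
origin, with $\deg f_j\leq d$. We may assume that $s\leq(d+1)^n$. Let
$\mathfrak c$ be the ideal of all $c\in\C[x]$ for which there are
$g_1,\dots,g_n\in I$ with
\begin{equation}\label{eq:split}
c\,f_j\equiv\sum_{i=1}^ng_i\,\partial_if_j\mod I^2\qquad(j=1,\dots,s).
\end{equation}

\begin{lemma}\label{lem:h}
There is an $h\geq1$, bounded by a polynomial in $d$, with
$\m^h\subset\mathfrak cP$.
\end{lemma}

\begin{proof}
Clearly $I\subset\mathfrak c$. At a smooth point $p$ of the scheme $V(I)$, the
map $I/I^2\to\bigoplus_i(\C[x]/I)\,dx_i$ has a local left inverse. Applying it
to the $df_j$ and clearing denominators gives \eqref{eq:split} with $c(p)\neq0$.
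So $\mathfrak c$ has no zero in a punctured neighbourhood of the origin.

After expressing the $g_i$ in terms of the $f_l$, and the error terms in terms
of the $f_lf_{l'}$, condition \eqref{eq:split} becomes a homogeneous system of
$s$ linear equations with coefficients of degree at most $2d$. By
Theorem~\ref{thm:hermann}(1), $\mathfrak c$ is generated in a polynomially
bounded degree $d'\geq1$. If $\mathfrak cP\neq P$, then $n$ general linear
combinations of the generators have an isolated zero at the origin, of
multiplicity at most $(d')^n$. So $h=(d')^n$ has the required property.
\end{proof}

\begin{lemma}\label{lem:newton}
Let $R\neq0$ be a quotient of $P$, and let $t$ be an element of its maximal
ideal such that $t^k$ annihilates all $t$-power torsion of $R$. Let
$e\geq2h+k+2$. If there is a surjective $\C$-algebra homomorphism
$\alpha\colon P\to R$ with $\alpha(I)\subset t^eR$, then there is one with
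$\alpha(I)=0$.
\end{lemma}

\begin{proof}
As $\alpha$ is surjective, there is a $c\in\m^h\subset\mathfrak cP$ with
$\alpha(c)=t^h$. Choose $g_i\in IP$ which satisfy \eqref{eq:split} modulo
$I^2P$, and write $\alpha(g_i)=t^eb_i$. Define
\[
\alpha'(x_i)=\alpha(x_i)-t^{e-h}b_i,\qquad
\varepsilon_j=\alpha(f_j)-t^{e-h}\sum_ib_i\,\alpha(\partial_if_j).
\]
By \eqref{eq:split}, $t^h\varepsilon_j=t^{2e}y_j$ for some $y_j\in R$. The
element $\varepsilon_j-t^{2e-h}y_j$ is annihilated by $t^h$ and lies in $t^kR$,
which has no $t$-torsion. So it is zero. Taylor's formula now gives
\[
\alpha'(f_j)\in\varepsilon_j+t^{2e-2h}R\subset t^{2e-2h}R\subset t^{e+1}R.
\]
Since $e-h\geq2$, the maps $\alpha$ and $\alpha'$ agree modulo the square of the
maximal ideal. Hence $\alpha'$ is surjective, and we can iterate. The resulting
sequence converges, and its limit is surjective and annihilates $I$.
\end{proof}

\begin{prop}\label{prop:det}
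There is an integer $\gamma\geq1$, depending only on $n$, with the following
property. Let $I,I'\subset\C[x]$ be generated in degree at most $d$, where
$d\geq2$, and let them define isolated singularities at the origin. Put
$N=d^\gamma$. If
\[
P/(IP+\m^{N+1})\cong P/(I'P+\m^{N+1}),
\]
then the two singularities are analytically isomorphic.
\end{prop}

\begin{proof}
Let $h$ be as in Lemma~\ref{lem:h} for $I$, and let $R_0=P/I'P$. For
$j=1,\dots,n$, let $k_j$ be the exponent given by Lemma~\ref{lem:torsion} for
$x_j$ and $R_{j-1}$, and put
\[
e_j=2h+k_j+2,\qquad R_j=R_{j-1}/(x_j^{e_j}).
\]
As $n$ is fixed, all $e_j$ are bounded by a polynomial in $d$. So there is a
$\gamma$, depending only on $n$, with $\sum e_j\leq d^\gamma$. Then $R_n$ is a
quotient of $P/(I'P+\m^{N+1})$, and the hypothesis gives a surjection
$P/IP\to R_n$.

A surjection $P/IP\to R_j$ lifts to a homomorphism $\alpha\colon P\to R_{j-1}$
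with $\alpha(I)\subset(x_j^{e_j})$, which is surjective because $e_j\geq2$.
Lemma~\ref{lem:newton} turns it into a surjection $P/IP\to R_{j-1}$. After $n$
steps we have a surjection $P/IP\to P/I'P$. By symmetry, there is one in the
opposite direction. Surjective endomorphisms of Noetherian rings are injective,
so $P/IP\cong P/I'P$. By Artin approximation \cite{Artin}, formally isomorphic
analytic germs are isomorphic.
\end{proof}

\section{Computing Complete Invariants of Isolated Singularities}
\label{sec:final}

It remains to encode singularities as subspaces of $J$. We use the lifting lemma
\cite[Chapter~I, Section~1]{GLS}: two surjections from a power series ring onto
the same local $\C$-algebra differ by an automorphism of the power series ring.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace the equations of $X$ by a basis of their linear span, and let $I$ be the
ideal they generate. Put $N=d^\gamma$, and let $E_X\subset J$ be the image of
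$I$. It is spanned by the monomial multiples of the equations. By the lifting
lemma, $E_X$ and $E_Y$ lie in the same $G$-orbit if and only if
$J/E_X\cong J/E_Y$. By Proposition~\ref{prop:det}, this holds if and only if
$(X,0)\cong(Y,0)$. So we can take $\inv_d(X)=\inv(E_X)$. As
$q\leq(d^\gamma+1)^n$, the bound on the cost follows from
Theorem~\ref{thm:alg}.

For $K=\Q$ we use the modular test of Sch\"onhage \cite{Sch}. Let $T$ be a
polynomial bound for the bit size of the input plus the cost of computing and
comparing the two invariants. Represent each number in the exact computation by
a numerator and a denominator, without cancelling. These are $O(T)$ integers of
absolute value at most $2^{2^{O(T)}}$. So the non-zero ones among them have at
most $2^{O(T)}$ prime divisors altogether. For a sufficiently large constant
$C$, a random prime $p$ with $CT$ bits is none of these with probability at
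least $3/4$. In that case, the algorithm run in $\mathbb F_p$ gives the same
answer to every zero test as the exact computation. We therefore run it in
$\mathbb F_p$ for at most $T$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
Straight-line programs for the first and second derivatives of $f$ are obtained
at cost $(s+\nu)^{O(1)}$. After a linear change of coordinates over $K$, the
variables are $(x_1,\dots,x_n,y)$, and the quadratic part of $f$ is a
non-degenerate form in $y$, with Hessian matrix $B$. If $n=0$, we put
$\NF(f)=\{0\}$. Otherwise, let $y(x)$ be the solution of $\partial_yf(x,y)=0$
with $y(0)=0$, and let
\[
\bar f(x)=f(x,y(x))\in\m^3.
\]
By the splitting lemma \cite[Theorem~I.2.47]{GLS}, $f$ is stably equivalent to
$\bar f$, and the number $n$ together with the right equivalence class of
$\bar f$ is a complete invariant of the stable equivalence class of $f$.

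Starting from $y=0$, each step of the iteration
$y\mapsto y-B^{-1}\partial_yf(x,y)$ gains at least one order. So the $j$-jet of
$\bar f$ is found at cost $(s+\nu)^{O(1)}(j+1)^{O(n)}$. By Nakayama's lemma, the
numbers $\dim P/(\Jac(\bar f)+\m^j)$ increase strictly until they reach $\mu$.
Hence $\mu$ is computed from jets of order at most $\mu+1$.

Put $N=\mu+1$, and let $E\subset J$ be the line spanned by $1+\bar f$. The orbit
of $E$ consists of the lines spanned by the elements $1+g(\bar f)$, $g\in G$. A
germ with Milnor number $\mu$ is determined up to right equivalence by its
$(\mu+1)$-jet \cite[Corollary~I.2.24]{GLS}. Thus $(n,\mu,\inv(E))$ is a complete
invariant, and
\[
\NF(f)=\{p\in\m\subset J\mid\C\cdot(1+p)\in\NF(E)\},
\]
regarded as a set of polynomials of degree at most $N$, has the required
properties. It is delivered as the zero set of the Gr\"obner basis in $\inv(E)$.
Since $q\leq(\mu+2)^n$, the bounds follow from Theorems~\ref{thm:nf}
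and~\ref{thm:alg}. Finally, the partial derivatives of $\bar f$ lie in $\m^2$,
so $\mu\geq2^n$, that is, $n\leq\log_2\mu$.
\end{proof}

The same algorithm applies to left-right equivalence of jets, with no bound on
the dimension of the target.

\begin{corollary}
A complete invariant for left-right equivalence of $N$-jets of maps
$(\C^n,0)\to(\C^p,0)$ with coefficients in $K$ can be computed at cost
$p\,(N+1)^{O(n^9)}$.
\end{corollary}

\begin{proof}
Let $E\subset J$ be the subalgebra generated by the components of the jet. A
basis of $E$ is found by repeated multiplication and linear algebra at cost
$p\,q^{O(1)}$. By the lifting lemma, applied to surjections
$\C[[y_1,\dots,y_p]]\to E$, two jets differ by a coordinate change in the target
if and only if they generate the same subalgebra. So $\inv(E)$ is a complete
invariant.
\end{proof}

\end{document}
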